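\documentclass[a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Polynomial Prethermal Lifetimes by Time Averaging}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gallone and Langella on quantum lattice systems with a fast quasi-periodic driving of class $C^p$: for times polynomial in the frequency, the energy is almost conserved and local observables follow a static effective Hamiltonian. We solve the homological equation by an integral along the flow on the torus, which loses no derivatives. The normal form then takes a fixed number of steps, all in the $C^p$ norm, with no analytic norms and no ultraviolet cut-off. The Diophantine condition is used once, after the last step. The proof works for every $p\ge1$ and removes the $\epsilon$ from the exponents. We also recover the almost optimality of the time scale from an exactly solvable example.
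\end{abstract}

\tableofcontents

\section{Introduction}

An interacting quantum system driven from outside is expected to absorb energy until it reaches infinite temperature. If the driving is fast, the absorption can be so slow that the system first spends a long time in a \emph{prethermal} regime, where it behaves as if its Hamiltonian were static. For periodic drivings this regime lasts exponentially long in the frequency \cite{ADHH}. For analytic quasi-periodic drivings with Diophantine frequencies it lasts for a stretched exponential time \cite{EHD,GL24}. For non-smooth quasi-periodic drivings, a power law was predicted in \cite{EHD} and observed in \cite{He}.

Gallone and Langella \cite{GL} proved such a power law for local Hamiltonians
\[
H_0+V(\omega t),\qquad \omega=\lambda\nu,\qquad \lambda\gg1,
\]
where $V$ is of class $C^p$ on $\T^n$ and $\nu$ is Diophantine with exponent $\tau$. They obtain lifetimes $\lambda^{a}$ for every $a<p/\tau$, and they show that the exponent $p/\tau$ is almost optimal. Their proof first replaces $V$ by a function that is analytic on a strip of $\lambda$-dependent width. It then performs about $\log\lambda$ normal form steps in analytic norms, dividing by the small divisors below an ultraviolet cut-off. The smoothing error and the discarded modes are carried through the iteration in a second norm, and the width, the cut-off and the number of steps are tuned against each other. More recently, Sim \cite{Sim} derived polynomial lifetimes from an iteration in weighted Fourier norms, in which each division by the frequency uses up part of the weight.

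In this work we prove the results of \cite{GL} by an iteration in which no small divisor appears.

\medskip\noindent
\textbf{Ideas of the proof.} The usual normal form step tries to remove all the time dependence of $V$ by solving $\omega\cdot\partial_\varphi G=\langle V\rangle-V$, and this costs derivatives. We remove only its fast part. Let $PV$ be a weighted average of $V$ along the flow $\varphi\mapsto\varphi+\omega t$ over a short time $T$. The equation
\[
\omega\cdot\partial_\varphi G=PV-V
\]
is solved by integrating along the flow, and the solution is $O(T)$ \emph{in the same $C^p$ norm as $V$}, whether or not $\omega$ is resonant. Each step therefore gains a factor $T$. After $N$ steps the Hamiltonian is $PW+O(T^N)$, with $W$ bounded in $C^p$.

Only at this point do we use the arithmetic of $\nu$. It implies that the time average $PW$ is within $O((\lambda T)^{-p/\tau})$ of the average $\langle W\rangle$ over the torus, and $\langle W\rangle$ is the effective Hamiltonian. The choice $T=\lambda^{-b}$, with $N$ independent of $\lambda$, gives the theorem.

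\medskip\noindent
\textbf{Related literature on averaging.} Successive changes of frame in exponentially weighted local norms, and the passage from a normal form to dynamical bounds, come from Abanin, De Roeck, Ho and Huveneers \cite{ADHH}. Time integrals against a weight with compactly supported Fourier transform are familiar from quasi-adiabatic continuation \cite{HasQA}. Closest to our step is the work of Yin and Lucas \cite{YL}, who iterate such integrals along the Heisenberg flow of a gapped static Hamiltonian. Here the flow is the one on the torus and there is no gap; Lemma \ref{lem:av}(ii) takes its place.

In classical mechanics, Bounemoura \cite{Bou} constructs normal forms for finitely differentiable Hamiltonians by averaging along periodic approximations of the frequency. Lemma \ref{lem:av}(ii) is a convergence rate for a weighted Birkhoff average, a subject for which we refer to \cite{DSSY,TL}. Its proof uses Jackson's classical approximation by convolution, which also underlies the smoothing in \cite{GL}. What we add is the observation that the whole iteration can be run in $C^p$ with $P$ in place of $\langle\cdot\rangle$, the two being compared only at the end.

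\paragraph{Notation.} We write $\T^n=(\R/2\pi\Z)^n$. For a vector, $|\cdot|$ is the $\ell^1$ norm, which also defines distances on $\Z^d$; for a set it is the cardinality. The average over $\T^n$ is $\langle F\rangle=(2\pi)^{-n}\int_{\T^n}F(\varphi)\,\ud\varphi$.

\subsection{Setting and Main Results}

The setting is that of \cite{GL}. Let $\Lambda=\Z^d\cap[-L,L]^d$, with a copy of $\C^q$ at each site, and let $\mathcal P_c(\Lambda)$ be the family of nonempty connected subsets of $\Lambda$.

\begin{definition}
An \emph{interaction} is a family $A=\{A_S\}_{S\in\mathcal P_c(\Lambda)}$, where $A_S(\varphi)$ is an operator supported in $S$ and depending on $\varphi\in\T^n$. It is self-adjoint if every $A_S(\varphi)$ is. We write $A(\varphi)=\sum_SA_S(\varphi)$. For $\kappa\ge0$ and an integer $r\ge0$ we set
\[
\|A_S\|_{C^r}=\max_{|\beta|\le r}\,\sup_{\varphi}\|\partial_\varphi^\beta A_S(\varphi)\|_\op,\qquad
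\|A\|_{\kappa,C^r}=\sup_{x\in\Lambda}\sum_{S\ni x}e^{\kappa|S|}\|A_S\|_{C^r}.
\]
If $A$ does not depend on $\varphi$, we simply write $\|A\|_\kappa$.
\end{definition}

These norms increase with $\kappa$ and $r$. If $O$ is supported in $S_O\subset\Lambda$, the triangle inequality gives
\begin{equation}\label{eq:triv}
\|A(\varphi)\|_\op\le|\Lambda|\,\|A\|_{0,C^0},\qquad
\|[A(\varphi),O]\|_\op\le2|S_O|\,\|O\|_\op\|A\|_{0,C^0}.
\end{equation}

The frequency is $\omega=\lambda\nu$, where $\lambda\ge1$ and $\nu\in DC^n(\gamma,\tau)$, that is,
\begin{equation}\label{eq:dc}
|\nu\cdot\ell|\ge\gamma|\ell|^{-\tau}\qquad\forall\,\ell\in\Z^n\setminus\{0\}.
\end{equation}
For a self-adjoint interaction $A$, the propagator $U_A(t)$ solves $\ii\partial_tU_A(t)=A(\omega t)U_A(t)$ with $U_A(0)=\mathbf 1$. We consider
\begin{equation}\label{eq:H}
H=H_0+V,\qquad\langle V\rangle=0,\qquad\|H_0\|_\kappa+\|V\|_{\kappa,C^p}<\infty,
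\end{equation}
where $H_0$ and $V$ are self-adjoint and $H_0$ does not depend on $\varphi$. Linear operations act on interactions term by term. (If $\langle V\rangle$ vanishes only as an operator, replace $V_S$ by $V_S-\langle V_S\rangle$, which at most doubles the norm.)

A constant is \emph{intensive} if it depends only on $d,n,\kappa,\gamma,\tau,p$, on the exponent $b$ below, and on upper bounds for $\|H_0\|_\kappa$ and $\|V\|_{\kappa,C^p}$. In particular it depends on neither $\Lambda$ nor $\lambda$.

\begin{theorem}[Prethermalization]\label{thm:main}
Let $\kappa,\gamma,\tau>0$, let $p\ge1$ be an integer, let $\nu\in DC^n(\gamma,\tau)$, and let $H$ be as in \eqref{eq:H}. Fix $b\in(0,\frac p{p+\tau})$ and put
\[
\theta:=\frac p\tau(1-b)-b>0.
\]
There are intensive constants $C$ and $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$.
\begin{itemize}
\item[(i)] $|\Lambda|^{-1}\|U_H^*(t)H_0U_H(t)-H_0\|_\op\le C\lambda^{-b}$ for all $|t|\le\lambda^\theta$.
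\item[(ii)] There is a time independent self-adjoint interaction $H_\eff$, with $\|H_\eff-H_0\|_{\kappa/2}\le C\lambda^{-b}$, such that every operator $O$ supported in a set $S_O\subset\Lambda$ satisfies
\[
\|U_H^*(t)OU_H(t)-e^{\ii tH_\eff}Oe^{-\ii tH_\eff}\|_\op\le C|S_O|^2\|O\|_\op\,\lambda^{-b}\qquad\forall\,|t|\le\lambda^{\frac\theta{d+1}}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Almost optimality]\label{thm:opt}
Let $n=q=2$, let $p\ge1$ be an integer, and let $\kappa,\epsilon>0$. There are $\gamma>0$, $\tau>1$, $\nu\in DC^2(\gamma,\tau)$, a sequence $\lambda_m\to\infty$, and Hamiltonians $H_m=H_0+V_m$ as in \eqref{eq:H}, with
\[
\|H_0\|_\kappa=e^\kappa,\qquad 2^{1-p}e^\kappa\le\|V_m\|_{\kappa,C^p}\le2e^\kappa,
\]
such that, at frequency $\omega=\lambda_m\nu$,
\[
|\Lambda|^{-1}\|U_{H_m}^*(t_m)H_0U_{H_m}(t_m)-H_0\|_\op\ge\tfrac12
\quad\text{for some}\quad
t_m\in\Big[\tfrac\pi4\big(\tfrac\gamma2\big)^{\frac p\tau}\lambda_m^{\frac p\tau},\ \tfrac\pi4|\nu|^{\frac{2p}\tau}\lambda_m^{\frac p\tau+\epsilon}\Big].
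\]
\end{theorem}

\begin{remark}[Comments to Theorems \ref{thm:main} and \ref{thm:opt}]\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:main} contains the main theorem of \cite{GL} (Theorem 1.5 there), which assumes $p\ge n+1$ and $\tau>n-1$ and has $\theta-\epsilon$, with $\epsilon>0$, in place of $\theta$. In that formulation one can even take $C=1$, by applying our statement with a slightly larger $b$ and increasing $\lambda_0$.
\item Theorem \ref{thm:opt} is \cite[Theorem 1.6]{GL}. Its proof is independent of that of Theorem \ref{thm:main}.
\item The only result on lattice systems that we use without proof is the Lieb--Robinson bound, stated in Section \ref{sec:loc}. As in \cite{GL}, it is needed only for item (ii).
\end{enumerate}
\end{remark}

\section{Stability estimates}

In this section we prove Theorem \ref{thm:main}. We set
\[
T:=\lambda^{-b}\le1,\qquad\text{so that}\qquad(\lambda T)^{-p/\tau}=\lambda^{-b-\theta},
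\]
and we write $\dot A:=\omega\cdot\partial_\varphi A$. The letter $C$ denotes intensive constants that may change from line to line.

\subsection{Averaging along the flow}

Fix a real Schwartz function $\rho$ on $\R$ whose Fourier transform $\hat\rho(\xi)=\int\rho(s)e^{\ii\xi s}\,\ud s$ equals $1$ near $0$ and vanishes for $|\xi|\ge1$. Then $\int\rho=1$ and $\int s^j\rho(s)\,\ud s=0$ for $j\ge1$. Define
\begin{align*}
(PA)(\varphi)&:=\int_\R\rho(s)\,A(\varphi+Ts\,\omega)\,\ud s,\\
(JA)(\varphi)&:=\int_\R\rho(s)\int_0^{Ts}\big(A(\varphi+u\omega)-A(u\omega)\big)\,\ud u\,\ud s.
\end{align*}
Both maps preserve supports and self-adjointness, and $P$ fixes time independent interactions.

\begin{lemma}\label{lem:av}
Let $a\ge0$ and let $A$ be an interaction of class $C^p$.
\begin{itemize}
\item[(i)] $G=JA$ satisfies $G(0)=0$ and $\dot G=PA-A$. Moreover,
\[
\|PA\|_{a,C^p}\le C\|A\|_{a,C^p},\qquad\|JA\|_{a,C^p}\le CT\|A\|_{a,C^p}.
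\]
\item[(ii)] $\|PA-\langle A\rangle\|_{a,C^0}\le C(\lambda T)^{-p/\tau}\|A\|_{a,C^p}$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat a single term $F=A_S$, with the norms $\|\cdot\|_{C^r}$.

(i) Clearly $(JF)(0)=0$. Applying $\omega\cdot\partial_\varphi$ to the inner integral in $JF$ gives $F(\varphi+Ts\omega)-F(\varphi)$, whose integral against $\rho$ is $PF-F$. Translations preserve the $C^p$ norm, so the two bounds hold with the constants $\int|\rho|$ and $2T\int|s\rho(s)|\,\ud s$.

(ii) Let $K:=n^{-1}(\gamma\lambda T)^{1/\tau}$ and
\[
F_K(\varphi):=\int_{\R^n}\rho(z_1)\cdots\rho(z_n)\,F(\varphi+z/K)\,\ud z.
\]
Expand $F(\varphi+z/K)$ in $z$ to order $p-1$. The nonconstant monomials integrate to zero, and the remainder has norm at most $(|z|/K)^p\|F\|_{C^p}$. Hence $\|F-F_K\|_{C^0}\le CK^{-p}\|F\|_{C^p}$.

The $\ell$-th Fourier coefficient of $F_K$ is that of $F$ times $\hat\rho(\ell_1/K)\cdots\hat\rho(\ell_n/K)$. So $F_K$ is a trigonometric polynomial with average $\langle F\rangle$ and modes $|\ell|<nK$. For such a mode $\ell\ne0$, \eqref{eq:dc} gives $T|\omega\cdot\ell|\ge\gamma\lambda T(nK)^{-\tau}=1$. Since $P$ multiplies $e^{\ii\ell\cdot\varphi}$ by $\hat\rho(T\omega\cdot\ell)$, we get $PF_K=\langle F\rangle$. Therefore
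\[
\|PF-\langle F\rangle\|_{C^0}=\|P(F-F_K)\|_{C^0}\le CK^{-p}\|F\|_{C^p}.\qedhere
\]
\end{proof}

\subsection{Normal form}

\begin{proposition}[Normal form]\label{prop:nf}
There are intensive constants $N$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$, there exist self-adjoint interactions $G^{(0)},\dots,G^{(N-1)}$, $R$ and $H_\eff$, the last one time independent, with
\begin{equation}\label{eq:conj}
Y(\omega t)\,U_H(t)=U_{H_\eff+R}(t),\qquad Y(\varphi):=e^{-\ii G^{(N-1)}(\varphi)}\cdots e^{-\ii G^{(0)}(\varphi)},
\end{equation}
and
\begin{equation}\label{eq:nf}
\|H_\eff-H_0\|_{\kappa/2}+\sum_{k<N}\|G^{(k)}\|_{\kappa/2,C^0}\le C\lambda^{-b},\qquad
\|R\|_{\kappa/2,C^0}\le C\lambda^{-b-\theta}.
\end{equation}
\end{proposition}

We first prove a version of the standard commutator estimate of \cite{ADHH}. The commutator $\ad_AB=[A,B]$ is represented by the interaction whose $S$-term is the sum of $[A_{S_1},B_{S_2}]$ over the pairs with $S_1\cup S_2=S$ and $S_1\cap S_2\ne\emptyset$.

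\begin{lemma}\label{lem:comm}
For $a\ge0$, $\delta>0$ and integers $r\ge0$, $j\ge1$,
\[
\|\ad_A^jB\|_{a,C^r}\le j!\,\big(2^{r+2}\delta^{-1}\|A\|_{a+\delta,C^r}\big)^j\,\|B\|_{a+\delta,C^r}.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $\|[A_{S_1},B_{S_2}]\|_{C^r}\le2^{r+1}\|A_{S_1}\|_{C^r}\|B_{S_2}\|_{C^r}$. Fix a site $x$. In the sum defining $\|[A,B]\|_{a,C^r}$, the pairs with $x\in S_1$ contribute at most
\[
2^{r+1}\sum_{S_1\ni x}e^{a|S_1|}\|A_{S_1}\|_{C^r}\sum_{y\in S_1}\sum_{S_2\ni y}e^{a|S_2|}\|B_{S_2}\|_{C^r}
\le\frac{2^{r+1}}{e\delta}\|A\|_{a+\delta,C^r}\|B\|_{a,C^r},
\]
because $|S_1|\le e^{\delta|S_1|}/(e\delta)$. The pairs with $x\in S_2$ are treated symmetrically, so
\[
\|[A,B]\|_{a,C^r}\le\frac{2^{r+2}}{e\delta}\|A\|_{a+\delta,C^r}\|B\|_{a+\delta,C^r}.
\]
Apply this $j$ times with $\delta/j$ in place of $\delta$, and use $(j/e)^j\le j!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nf}]
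Let $N:=\lceil1+\theta/b\rceil$, so that $T^N\le\lambda^{-b-\theta}$. Let $\delta:=\kappa/(2N)$ and $\kappa_k:=\kappa-k\delta$. Starting from $W^{(0)}:=H_0$ and $V^{(0)}:=V$, define
\begin{gather}
H^{(k)}:=PW^{(k)}+V^{(k)},\qquad G^{(k)}:=JV^{(k)},\qquad W^{(k+1)}:=W^{(k)}+V^{(k)},\notag\\
V^{(k+1)}:=\sum_{j\ge1}(-\ii)^j\ad^j_{G^{(k)}}\Big(\frac{H^{(k)}}{j!}+\frac{\dot G^{(k)}}{(j+1)!}\Big).\label{eq:V}
\end{gather}
All these operations preserve self-adjointness, and $H^{(0)}=H$.

\emph{Estimates.} We claim that, for $\lambda$ large,
\begin{equation}\label{eq:ind}
\|V^{(k)}\|_{\kappa_k,C^p}\le CT^k,\qquad 0\le k\le N.
\end{equation}
This is clear for $k=0$. Suppose it holds up to some $k<N$. By Lemma \ref{lem:av}(i), in the norm $\|\cdot\|_{\kappa_k,C^p}$, the interactions $W^{(k)}$, $H^{(k)}$ and $\dot G^{(k)}=PV^{(k)}-V^{(k)}$ are bounded by $C$, and $G^{(k)}$ is bounded by $CT^{k+1}$. For $\lambda$ large we thus have $2^{p+2}\delta^{-1}\|G^{(k)}\|_{\kappa_k,C^p}\le\frac12$. By Lemma \ref{lem:comm}, the series \eqref{eq:V} converges absolutely and
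\[
\|V^{(k+1)}\|_{\kappa_{k+1},C^p}\le C\sum_{j\ge1}\big(2^{p+2}\delta^{-1}\|G^{(k)}\|_{\kappa_k,C^p}\big)^j\le CT^{k+1}.
\]
This proves \eqref{eq:ind}. The constants $C$ and $\lambda_0$ are enlarged only $N$ times, so they remain intensive.

\emph{Change of frame.} Write $G=G^{(k)}(\omega t)$, a $C^1$ function of $t$ with derivative $\dot G$. Since $\partial_te^{-\ii G}=-\ii\int_0^1e^{-\ii sG}\dot G\,e^{-\ii(1-s)G}\,\ud s$, the unitary $e^{-\ii G}U_{H^{(k)}}(t)$ solves the Schr\"odinger equation with Hamiltonian
\[
e^{-\ii G}H^{(k)}e^{\ii G}+\int_0^1e^{-\ii sG}\dot G\,e^{\ii sG}\,\ud s
=H^{(k)}+\dot G+V^{(k+1)}=P\big(W^{(k)}+V^{(k)}\big)+V^{(k+1)}=H^{(k+1)}.
\]
The first equality is the expansion in powers of $\ad_G$, and the second is Lemma \ref{lem:av}(i). As $G^{(k)}(0)=0$, this unitary is $U_{H^{(k+1)}}(t)$. Hence $Y(\omega t)U_H(t)=U_{H^{(N)}}(t)$.

\emph{Conclusion.} Let $W:=W^{(N)}=H_0+V+\sum_{k=1}^{N-1}V^{(k)}$, so that $\|W\|_{\kappa/2,C^p}\le C$. Set
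\[
H_\eff:=\langle W\rangle=H_0+\sum_{k=1}^{N-1}\langle V^{(k)}\rangle,\qquad R:=\big(PW-\langle W\rangle\big)+V^{(N)}.
\]
Then $H^{(N)}=H_\eff+R$, which gives \eqref{eq:conj}. The first bound in \eqref{eq:nf} follows from \eqref{eq:ind} and the bound on $G^{(k)}$. Finally, Lemma \ref{lem:av}(ii) and \eqref{eq:ind} give $\|R\|_{\kappa/2,C^0}\le C(\lambda T)^{-p/\tau}+CT^N\le C\lambda^{-b-\theta}$.
\end{proof}

\subsection{Slow heating}

Both items of Theorem \ref{thm:main} follow from one inequality. For an operator $O$, write $O(u):=e^{\ii uH_\eff}Oe^{-\ii uH_\eff}$.

\begin{lemma}\label{lem:duh}
For every operator $O$ and every $t\in\R$,
\[
\|U_H^*(t)OU_H(t)-O(t)\|_\op\le\sum_{k<N}\|[G^{(k)}(\omega t),O]\|_\op+|t|\sup_{\varphi\in\T^n,\ |u|\le|t|}\|[R(\varphi),O(u)]\|_\op.
\]
\end{lemma}

\begin{proof}
Let $\widetilde U:=U_{H_\eff+R}$. For self-adjoint $G$ one has $\|[e^{-\ii G},O]\|_\op\le\|[G,O]\|_\op$, as one sees by differentiating $e^{\ii sG}Oe^{-\ii sG}$ in $s$. By \eqref{eq:conj} and the product rule for commutators,
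\[
\|U_H^*(t)OU_H(t)-\widetilde U^*(t)O\widetilde U(t)\|_\op=\|[Y(\omega t),O]\|_\op\le\sum_{k<N}\|[G^{(k)}(\omega t),O]\|_\op.
\]
Differentiating $\widetilde U^*(s)O(t-s)\widetilde U(s)$ in $s$ gives
\[
\widetilde U^*(t)O\widetilde U(t)-O(t)=\ii\int_0^t\widetilde U^*(s)\,[R(\omega s),O(t-s)]\,\widetilde U(s)\,\ud s,
\]
which is bounded by the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(i)]
Take $O=H_\eff$, so that $O(u)=H_\eff$ for all $u$. By \eqref{eq:nf} we have $\|H_\eff\|_{\kappa/2}\le C$. So \eqref{eq:triv} and Lemma \ref{lem:comm}, with $j=1$, $r=a=0$ and $\delta=\kappa/2$, give
\[
\|[A(\varphi),H_\eff]\|_\op\le C|\Lambda|\,\|A\|_{\kappa/2,C^0}
\]
for every interaction $A$. Lemma \ref{lem:duh} and \eqref{eq:nf} then yield
\[
|\Lambda|^{-1}\|U_H^*(t)H_\eff U_H(t)-H_\eff\|_\op\le C\lambda^{-b}\big(1+|t|\lambda^{-\theta}\big).
\]
Replacing $H_\eff$ by $H_0$ changes the left side by at most $2\|H_\eff-H_0\|_0\le C\lambda^{-b}$.
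\end{proof}

\subsection{Evolution of local observables}\label{sec:loc}

We use the Lieb--Robinson bound of Hastings and Koma \cite{HK}, in the form of \cite[Theorem 1]{HasLoc}. Let $Z$ be a time independent self-adjoint interaction, and let $\mu,v>0$ satisfy $2\sum_{S\ni x}|S|e^{\mu\operatorname{diam}S}\|Z_S\|_\op\le v$ for all $x$. If $O$ and $B$ are supported in disjoint sets $X$ and $X'$, then
\begin{equation}\label{eq:LR}
\|[B,e^{\ii uZ}Oe^{-\ii uZ}]\|_\op\le2|X|\,\|O\|_\op\|B\|_\op\min\big\{1,\,e^{v|u|-\mu\operatorname{dist}(X,X')}\big\}.
\end{equation}
The bound with $1$ in place of the minimum is trivial, so \eqref{eq:LR} also holds when $X$ and $X'$ meet.

\begin{proof}[Proof of Theorem \ref{thm:main}-(ii)]
The bound on $H_\eff-H_0$ is part of \eqref{eq:nf}. Connected sets satisfy $\operatorname{diam}S\le|S|$, and $|S|\le\frac4\kappa e^{\kappa|S|/4}$. Hence \eqref{eq:LR} applies to $Z=H_\eff$ with $\mu=\kappa/4$ and an intensive $v$. For each $S$ choose $x\in S$ and $y\in S_O$ with $|x-y|=\operatorname{dist}(S,S_O)$. Summing \eqref{eq:LR} over the terms of $R$ gives
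\begin{align*}
\|[R(\varphi),O(u)]\|_\op
&\le2|S_O|\,\|O\|_\op\sum_{y\in S_O}\sum_{x\in\Lambda}\min\big\{1,e^{v|u|-\mu|x-y|}\big\}\sum_{S\ni x}\|R_S\|_{C^0}\\
&\le C|S_O|^2\|O\|_\op(1+|u|)^d\,\|R\|_{0,C^0}.
\end{align*}
Indeed, at most $C(1+|u|)^d$ sites $x$ satisfy $\mu|x-y|\le2v|u|$, and for the others the minimum is at most $e^{-\mu|x-y|/2}$. The commutators $[G^{(k)}(\omega t),O]$ are bounded by \eqref{eq:triv}. Thus Lemma \ref{lem:duh} and \eqref{eq:nf} give
\[
\|U_H^*(t)OU_H(t)-O(t)\|_\op\le C|S_O|^2\|O\|_\op\,\lambda^{-b}\big(1+|t|(1+|t|)^d\lambda^{-\theta}\big).
\]
For $|t|\le\lambda^{\theta/(d+1)}$ the last factor is at most $1+2^d$.
\end{proof}

\section{End of the prethermal regime}

In this section we prove Theorem \ref{thm:opt}. As in \cite{GL}, we tune a nearly resonant Fourier mode to the gap of a single spin. We use a rotating field, for which the evolution is given exactly by Rabi's solution \cite{Rabi}.

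\subsection{Choice of the resonances}

Choose $\tau>1$ with $p\le\frac p\tau+\epsilon$. Let $\alpha:=\frac{1+\sqrt5}2$ and $\nu:=(\alpha,1)$. For $\ell\in\Z^2\setminus\{0\}$, the number
\[
(\nu\cdot\ell)(\ell_2-\ell_1/\alpha)=\ell_2^2+\ell_1\ell_2-\ell_1^2
\]
is a nonzero integer. So $|\nu\cdot\ell|\ge|\ell|^{-1}$, and $\nu\in DC^2(\gamma,\tau)$ with $\gamma=1$.

The Fibonacci numbers $f_1=f_2=1$, $f_3=2,\dots$ satisfy $|\alpha f_m-f_{m+1}|=\alpha^{-m}$ and $\alpha^m\le f_{m+2}\le\alpha^{m+1}$. For $m\ge2$, let $\lambda_m:=2\alpha^m$ and $k_m:=\pm(f_m,-f_{m+1})$, with the sign that makes $\nu\cdot k_m$ positive. Then
\begin{equation}\label{eq:res}
\lambda_m\,\nu\cdot k_m=2,\qquad1\le\lambda_m/2\le|k_m|=f_{m+2}\le\lambda_m.
\end{equation}

\subsection{Exact evolution}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ be the Pauli matrices, let $g_m:=2|k_m|^{-p}$, and set
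\[
H_0:=\sum_{x\in\Lambda}\sigma_x^{(3)},\qquad
V_m(\varphi):=g_m\sum_{x\in\Lambda}\big(\cos(k_m\cdot\varphi)\,\sigma_x^{(1)}+\sin(k_m\cdot\varphi)\,\sigma_x^{(2)}\big).
\]
Then $\|H_0\|_\kappa=e^\kappa$ and $\langle V_m\rangle=0$. Also $\|V_m\|_{\kappa,C^p}=2e^\kappa(f_{m+1}/f_{m+2})^p$, which lies strictly between $2^{1-p}e^\kappa$ and $2e^\kappa$.

By \eqref{eq:res}, at $\varphi=\lambda_m\nu t$ each spin has the Hamiltonian $\sigma^{(3)}+g_m\,e^{-\ii t\sigma^{(3)}}\sigma^{(1)}e^{\ii t\sigma^{(3)}}$. Its propagator is therefore $e^{-\ii t\sigma^{(3)}}e^{-\ii g_mt\sigma^{(1)}}$. At the time $t_m:=\frac\pi4|k_m|^p$ the second factor is $-\ii\sigma^{(1)}$, so every spin is flipped:
\[
U_{H_m}^*(t_m)H_0U_{H_m}(t_m)=-H_0,\qquad|\Lambda|^{-1}\|U_{H_m}^*(t_m)H_0U_{H_m}(t_m)-H_0\|_\op=2.
\]
Finally, \eqref{eq:res} gives $\frac\pi4(\lambda_m/2)^{p/\tau}\le t_m\le\frac\pi4\lambda_m^{p/\tau+\epsilon}$. Since $\gamma=1$ and $|\nu|\ge1$, the time $t_m$ lies in the required interval.
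\end{proof}

\begin{remark}
Along the flow, $V_m$ is periodic in $t$. To obtain a driving with two incommensurate frequencies, add $\eta_m\cos\varphi_1\sum_x\sigma_x^{(1)}$. The bounds on the norm and on the heating hold with strict inequality and concern a single spin. By continuity they persist for some $\eta_m>0$ independent of $\Lambda$.
\end{remark}

\end{document}
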